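\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[A time-dependent proof of Denisov's theorem]{On the absolutely
continuous spectrum of the massless Dirac operator: a time-dependent proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Denisov's theorem that the a.c. spectrum of the
three-dimensional massless Dirac operator with a scalar potential $v\beta$
is the whole line if $v$ is bounded and $v/|x|$ is square integrable at
infinity. The same method shows that the wave operators exist.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\{x\in\R^3:|x|>1\}$ and $\Sigma=\partial\Omega$. We study the
differential expression
\[
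H=-i\alpha\cdot\nabla+V,
\]
where $V(x)$ is a bounded Hermitian $4\times4$ matrix-function on $\Omega$.
In terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, put
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These Hermitian matrices satisfy
\begin{equation}\label{cliff}
\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk},\qquad
\alpha_j\beta+\beta\alpha_j=0,\qquad \beta^2=1.
\end{equation}
Denisov \cite{D} considered the self-adjoint realization of $H$ in
$[L^2(\Omega)]^4$ with $f_3=f_4=0$ on $\Sigma$. The boundary condition will
play no role here, so we let $\HH$ be \emph{any} self-adjoint extension of
$H$ from $[C_0^\infty(\Omega)]^4$. Our purpose is to give an elementary
proof of the main theorem of \cite{D}.

\medskip
{\bf Theorem \ref{main}.} {\it Let $V=v\beta$ with a bounded real function
$v$ such that
\begin{equation}\label{cond}
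\int_\Omega\frac{v^2(x)}{|x|^2+1}\,dx<\infty .
\end{equation}
Then $\sigma_{ac}(\HH)=\R$.}
\medskip

Condition \eqref{cond} comes from Simon's conjecture for Schr\"odinger
operators \cite{Sim}, to which Becker and Yang have recently given a
counterexample \cite{BY}. In one dimension, the preservation of a.c.
spectrum under square summable perturbations goes back to Krein \cite{Kr}
for Dirac systems and to Deift and Killip \cite{DK} for Schr\"odinger
operators. The proof in \cite{D} belongs to this line of work. It expands
$\HH$ in spherical spinors, truncates to matrix-valued Dirac systems, bounds
their spectral entropy through Jost solutions and subharmonicity, and
passes to the limit by semicontinuity of the entropy. We know of no other
proof under condition \eqref{cond}. Wave operators for slowly decaying
potentials were obtained by stationary methods in \cite{CK,D1,B} for
one-dimensional Dirac operators and in \cite{D2} for a three-dimensional
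wave equation. For $\HH$, their existence was left open in \cite{D}.

We use none of this machinery. We write down one outgoing spherical wave.
It solves the Dirac equation up to an error which is square integrable in
space-time and has only an incoming component. By conservation of charge,
the incoming component of every true solution is square integrable near the
light cone. The Cauchy--Schwarz inequality then produces a true solution
asymptotic to our wave, and its spectral measure can be read off.

The ingredients have known sources. Lemma \ref{flux} is Alinhac's ghost
weight estimate \cite{Al} in the form used for nonlinear Dirac equations by
Dong and Li \cite[Proposition 4.1]{DL} and by Jia and Li \cite{JL}. Lemma
\ref{cook} is Cook's method \cite{Co} with one factor controlled by a
propagation estimate, as in Kato's theory of smooth perturbations \cite{Ka}
and the work of Sigal and Soffer \cite{SS}. The fact that $\beta$ exchanges
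outgoing and incoming spinors is used in the Green's function analysis of
\cite{D}, and it is the null structure exploited in \cite{DL}. What we add
is the observation that these tools together reach exactly the class
\eqref{cond}. Everything needed for Theorem \ref{main} is proved below.

Section 2 contains two lemmas that hold for every bounded matrix-valued
potential. In Section 3 we deduce Theorem \ref{main} and then, as a
supplement, the existence of wave operators.

We write $r=|x|$ and $\omega=x/r$. The symbols $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $[L^2(\Omega)]^4$, the inner product being linear in
the first argument, and $|\cdot|$ is the Euclidean norm. The Fourier
transform on the line is
$\widehat\varphi(\lambda)=(2\pi)^{-1/2}\int e^{-i\lambda s}\varphi(s)\,ds$.
Finally,
\[
A=\alpha\cdot\omega,\qquad P=\tfrac12(1-A).
\]
By \eqref{cliff}, $A^2=1$ and $A\beta=-\beta A$. Thus $P(x)$ is an
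orthogonal projection in $\C^4$. We call spinors in its range
\emph{incoming} and spinors in its kernel \emph{outgoing}.

\section{Dirac evolution with matrix-valued potential}

Here $V$ is bounded and Hermitian, and no decay is assumed. Fix $R>0$.

\begin{lemma}\label{flux}
If $f\in D(\HH)$ and $u(t)=e^{-it\HH}f$, then
\[
\int_{R+3}^\infty\int_{|r-t|<R}|Pu(t,x)|^2\,dx\,dt\le(R+1)\|f\|^2 .
\]
\end{lemma}

Proof. Choose a smooth function $F$ on $\R$ with $0\le F'\le1$ such that
$F'=1$ on $[-R,R]$, $F=0$ on $(-\infty,-R-1]$, and $F$ is constant on
$[R+1,\infty)$. Then $0\le F\le2R+2$. For $t\ge R+3$, the function
$F_t(x)=F(r-t)$ vanishes for $r\le2$. We have $F_tu\in D(\HH)$ and
\begin{equation}\label{comm}
\HH F_tu-F_t\HH u=-iF'(r-t)Au .
\end{equation}
Indeed, testing against $[C_0^\infty(\Omega)]^4$ shows that $\HH u=Hu$ as
distributions. Hence $F_tu$, extended by zero, and $\alpha\cdot\nabla(F_tu)$
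are square integrable on $\R^3$. Since $|(\alpha\cdot k)\xi|=|k||\xi|$ for
$k\in\R^3$ and $\xi\in\C^4$, the Fourier transform gives
$F_tu\in W^{1,2}(\R^3)$. As $F_tu$ vanishes for $r\le 2$, it is a
$W^{1,2}$-limit of elements of $[C_0^\infty(\Omega)]^4$. It therefore lies
in the domain of the closed operator $\HH$, and \eqref{comm} is the Leibniz
rule.

From \eqref{comm} and $\partial_tu=-i\HH u$ we get
\[
\frac{d}{dt}(F_tu,u)=\bigl(F'(r-t)(A-1)u,u\bigr)
=-2\int_\Omega F'(r-t)|Pu|^2\,dx .
\]
Integrate in $t$ and use $0\le(F_tu,u)\le(2R+2)\|f\|^2$. $\blacksquare$

\medskip
Cook's criterion asks that the error of an approximate solution be
integrable in time. If the error is incoming, square integrability is
enough.

\begin{lemma}\label{cook}
Let $w(t,x)$ be a smooth $\C^4$-valued function, defined for $t\ge R+3$ and
$x\in\Omega$, which vanishes for $|r-t|\ge R$. Put $q=\partial_tw+iHw$. If
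\[
Pq=q\qquad\text{and}\qquad\int_{R+3}^\infty\|q(t)\|^2\,dt<\infty,
\]
then $e^{it\HH}w(t)$ converges in norm as $t\to+\infty$.
\end{lemma}

Proof. Let $f\in D(\HH)$ and $u(t)=e^{-it\HH}f$. Since
$w(t)\in[C_0^\infty(\Omega)]^4$,
\[
\frac{d}{dt}\bigl(e^{it\HH}w(t),f\bigr)=\frac{d}{dt}(w,u)=(q,u)=(q,Pu).
\]
The function $q$ vanishes for $|r-t|\ge R$. So for $R+3\le t_1<t_2$, the
Cauchy--Schwarz inequality in $(t,x)$ and Lemma \ref{flux} give
\[
\bigl|\bigl(e^{it_2\HH}w(t_2)-e^{it_1\HH}w(t_1),f\bigr)\bigr|
\le\Bigl((R+1)\int_{t_1}^\infty\|q(t)\|^2\,dt\Bigr)^{1/2}\|f\| .
\]
Taking the supremum over unit vectors $f$ in the dense set $D(\HH)$, we see
that $e^{it\HH}w(t)$ is Cauchy. $\blacksquare$

\section{Dirac operator with scalar potential}

\begin{theorem}[Denisov]\label{main}
Let $V=v\beta$ with a bounded real function $v$ satisfying \eqref{cond}.
Then $\sigma_{ac}(\HH)=\R$.
\end{theorem}

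Proof. Let $e=(1,0,0,0)^t$. Then $\beta e=e$, and $|(1\pm A)e|^2=2$ because
$A$ has zero diagonal. Take a real $\varphi\in C_0^\infty(-1,1)$ with
$\int\varphi^2=1$ and put
\[
w(t,x)=\frac{\varphi(r-t)}{r}\,(1+A)e,\qquad t\ge4 .
\]
We compute $q=(\partial_t+\alpha\cdot\nabla+iv\beta)w$. The two terms
containing $\varphi'$ cancel, since $A(1+A)=1+A$. For the remaining terms
we use $\beta(1+A)e=(1-A)e$ and
\[
\alpha\cdot\nabla\Bigl(\frac{1+A}{r}\Bigr)
=\alpha\cdot\nabla\Bigl(\frac1r+\frac{\alpha\cdot x}{r^2}\Bigr)
=-\frac{A}{r^2}+\frac{3-2A^2}{r^2}=\frac{1-A}{r^2}.
\]
The result is
\[
q(t,x)=\varphi(r-t)\Bigl(\frac1{r^2}+\frac{iv(x)}{r}\Bigr)(1-A)e .
\]
Thus $Pq=q$. Integrating first in $t$ and using \eqref{cond}, we find
\[
\int_4^\infty\|q(t)\|^2\,dt
\le2\int_\Omega\Bigl(\frac1{r^4}+\frac{v^2(x)}{r^2}\Bigr)dx<\infty .
\]
By Lemma \ref{cook} with $R=1$, the limit
$g=\lim_{t\to+\infty}e^{it\HH}w(t)$ exists.

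For $s\in\R$, replacing $t$ by $t+s$ in this limit gives
$e^{-is\HH}g=\lim_{t\to+\infty}e^{it\HH}w(t+s)$. Hence, by polar coordinates
and the Plancherel theorem,
\begin{align*}
(e^{-is\HH}g,g)&=\lim_{t\to+\infty}\bigl(w(t+s),w(t)\bigr)\\
&=8\pi\int_\R\varphi(\rho-s)\varphi(\rho)\,d\rho
=8\pi\int_\R e^{-is\lambda}|\widehat\varphi(\lambda)|^2\,d\lambda .
\end{align*}
A finite measure is determined by its Fourier transform, so the spectral
measure of $g$ is $8\pi|\widehat\varphi(\lambda)|^2d\lambda$. The function
$\widehat\varphi$ is entire and not identically zero. Therefore this measure
is absolutely continuous with a.e. positive density, and
$\sigma_{ac}(\HH)=\R$. $\blacksquare$

\medskip
This completes the proof of the main theorem. Applying Lemma \ref{cook} to
general outgoing waves gives more. Let $\HH_0=-i\alpha\cdot\nabla$ in
$[L^2(\R^3)]^4$, and let $J$ be the operator of restriction to $\Omega$.

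\begin{theorem}\label{wave}
Under the assumptions of Theorem \ref{main}, the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{it\HH}Je^{-it\HH_0}
\]
exist and are isometries. In particular, the a.c. spectrum of $\HH$ has
infinite multiplicity a.e. on $\R$.
\end{theorem}

Proof. Consider $t\to+\infty$. By density, it suffices to treat smooth $f$
supported in a ball $\{|x|<R\}$. We first recall the radiation field
\cite{Fr} of $u(t)=e^{-it\HH_0}f$. This function solves
$\partial_t^2u=\Delta u$ with initial data $f$ and $-\alpha\cdot\nabla f$.
Kirchhoff's formula \cite[\S2.4.1]{Ev} reads
\[
u(t,x)=\frac1{4\pi t}\int_{|y-x|=t}
\Bigl(\frac{f(y)}t+\frac{y-x}{t}\cdot\nabla f(y)
-\alpha\cdot\nabla f(y)\Bigr)dS_y .
\]
In particular, $u=0$ for $|r-t|\ge R$, so $\|Ju(t)\|=\|f\|_{L^2(\R^3)}$ for
large $t$. Put $x=(t+s)\omega$ with $|s|\le R$ and let $t\to+\infty$. Over
the support of $f$, the sphere $|y-x|=t$ tends in $C^1$ to the plane
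$y\cdot\omega=s$, and $(y-x)/t\to-\omega$, both uniformly in $(s,\omega)$.
Derivatives of $f$ tangent to this plane integrate to zero over it. Hence
$ru(t,x)$ converges uniformly to
\[
\Phi(s,\omega)=-\frac{1+A}{4\pi}\int_{y\cdot\omega=s}
\omega\cdot\nabla f(y)\,dS_y .
\]
The function $\Phi$ is smooth, vanishes for $|s|\ge R$, and satisfies
$A\Phi=\Phi$. For $w(t,x)=r^{-1}\Phi(r-t,\omega)$, polar coordinates give
$\|Ju(t)-w(t)\|\to0$.

It remains to check the hypotheses of Lemma \ref{cook} for $w$. From
\eqref{cliff}, $\partial_j\omega_k=\partial_k\omega_j$, and
$\operatorname{div}\omega=2/r$, we obtain the operator identity
\[
A(\alpha\cdot\nabla)+(\alpha\cdot\nabla)A=2(\partial_r+r^{-1}).
\]
Since $Aw=w$ and $(1+A)\beta w=\beta(1-A)w=0$, it follows that
\[
(1+A)q=2(\partial_t+\partial_r+r^{-1})w=0 ,
\]
that is, $Pq=q$. Next, $(\partial_t+A\partial_r)w=-w/r$, and the part of
$\nabla w$ orthogonal to $\omega$ is $O(r^{-2})$. Thus
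$|q|\le C(r^{-2}+|v|r^{-1})$ for $|r-t|<R$, and $q=0$ elsewhere. By
\eqref{cond}, $\int_{R+3}^\infty\|q(t)\|^2dt<\infty$. So $W_+$ exists and is
isometric.

For $t\to-\infty$, apply this result to $-\beta\HH\beta$, which is a
self-adjoint extension of $-i\alpha\cdot\nabla-v\beta$, and note that
$-\beta\HH_0\beta=\HH_0$. Finally, $e^{-is\HH}W_\pm=W_\pm e^{-is\HH_0}$, so a
part of $\HH$ is unitarily equivalent to $\HH_0$. The Fourier transform
shows that $\HH_0$ has a.c. spectrum of infinite multiplicity on $\R$.
$\blacksquare$

\medskip
{\bf Remark.} The form $V=v\beta$ was needed only to ensure that $V$ maps
outgoing spinors to incoming ones. Both theorems therefore hold, with the
same proofs, for every bounded Hermitian $V$ such that $AV=-VA$ and
$\int_\Omega|V|^2r^{-2}dx<\infty$. This includes magnetic potentials
$V=\alpha\cdot a(x)$ with $a(x)\cdot x=0$.

\medskip
We do not address the completeness of $W_\pm$. Nor do we reprove the entropy
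bounds or the pointwise asymptotics of the Green's function in \cite{D},
which are separate from the statement of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations
in two space dimensions I, Invent. Math. 145 (2001), 597--618.

\bibitem{BY} S. Becker, M. Yang, Lenses make many points: pure point
spectrum disproves Simon's $L^2$ conjecture, arXiv:2610.31637.

\bibitem{B} R. V. Bessonov, Szeg\H{o} condition and scattering for
one-dimensional Dirac operators, arXiv:1803.11456.

\bibitem{CK} M. Christ, A. Kiselev, Scattering and wave operators for
one-dimensional Schr\"odinger operators with slowly decaying nonsmooth
potentials, Geom. Funct. Anal. 12 (2002), 1174--1234.

\bibitem{Co} J. M. Cook, Convergence to the M{\o}ller wave-matrix, J. Math.
and Phys. 36 (1957), 82--87.

\bibitem{DK} P. Deift, R. Killip, On the absolutely continuous spectrum of
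one-dimensional Schr\"odinger operators with square summable potentials,
Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{D} S. A. Denisov, On the absolutely continuous spectrum of Dirac
operator, Comm. Partial Differential Equations 29 (2004), 1403--1428;
arXiv:math-ph/0309033.

\bibitem{D1} S. A. Denisov, On the existence of wave operators for some
Dirac operators with square summable potential, Geom. Funct. Anal. 14
(2004), 529--534.

\bibitem{D2} S. A. Denisov, Spatial asymptotics of Green's function for
elliptic operators and applications: a.c. spectral type, wave operators for
wave equation, arXiv:1707.00430.

\bibitem{DL} S. Dong, K. Li, Global solution to the cubic Dirac equation in
two space dimensions, arXiv:2111.04048.

\bibitem{Ev} L. C. Evans, Partial Differential Equations, 2nd ed., Amer.
Math. Soc., Providence, RI, 2010.

\bibitem{Fr} F. G. Friedlander, Radiation fields and hyperbolic scattering
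theory, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.

\bibitem{JL} J. Jia, J. Li, Radiation fields for semilinear Dirac equations
with spinor null forms, arXiv:2312.01962.

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. 162 (1966), 258--279.

\bibitem{Kr} M. G. Krein, Continuous analogues of propositions on
polynomials orthogonal on the unit circle, Dokl. Akad. Nauk SSSR 105 (1955),
637--640.

\bibitem{SS} I. M. Sigal, A. Soffer, The $N$-particle scattering problem:
asymptotic completeness for short-range systems, Ann. of Math. 126 (1987),
35--108.

\bibitem{Sim} B. Simon, Schr\"odinger operators in the twenty-first century,
in: Mathematical Physics 2000, Imperial College Press, London, 2000,
283--288.

\end{thebibliography}
\end{document}
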